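\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{con}[thm]{Conjecture}

\begin{document}
\begin{center}
{\large\bf Howe's conjecture and nilpotent orbits:\\
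the classification for all reductive groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
Let $G$ be a connected reductive group over a local field of characteristic $p>0$. We determine exactly when Howe's conjecture holds on the Lie algebra of $G$, and exactly when the number of nilpotent orbits is finite. Such a classification was known for split groups. In general the answer depends on $p$, the root datum and the Tits index. Howe's conjecture holds if and only if only finitely many orbits have $0$ in their closure. The number of all rational nilpotent orbits is finite if and only if each of them is separable.

\tableofcontents

\section{Introduction}
Let $G$ be a connected reductive group over a non-Archimedean local field $F$ of characteristic $p>0$, with Lie algebra $\g$. Write $\cn$ for the set of nilpotent elements of $\g(F)$. Write $\cn_F$ for the subset of those that lie in the nilradical of a parabolic $F$-subgroup, or equivalently, whose $G(F)$-orbit has $0$ in its closure. For $\omega\subset\g(F)$ let $J(\omega)$ be the space of $G(F)$-invariant distributions supported in the closure of $\Ad(G(F))\omega$. For a lattice $L$ let $J_L(\omega)$ be the restriction of $J(\omega)$ to $C_c(\g(F)/L)$.

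\begin{con}[Howe]
The space $J_L(\omega)$ is finite dimensional whenever $\omega$ is compact and $L$ is a lattice.
\end{con}

We compare eight statements, whose terms are explained in \S2:
\begin{enumerate}\itemsep0pt
\item $p$ is good for $G$;
\item $p$ does not divide $\kappa_F(G)$;
\item $p$ does not divide the order $\rho_v(G)$ of the fundamental group of $G_{\rm der}$;
\item every element of $\cn$ has a separable orbit;
\item $G(F)$ has finitely many orbits in $\cn$;
\item Howe's conjecture holds for $G$;
\item $G(F)$ has finitely many orbits in $\cn_F$;
\item $J(\cn_F)$ is finite dimensional.
\end{enumerate}
The integer $\kappa_F(G)$ is computed from the root datum and the Tits index. Our main results are the following equivalences, valid for every $G$ and every $p$:
\[
\begin{array}{rl}
(1)+(2)\iff(6)\iff(7)\iff(8)&\quad\text{(Theorem \ref{mainA})},\\[2pt]
(1)+(2)+(3)\iff(4)\iff(5)&\quad\text{(Theorem \ref{mainB})}.
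\end{array}
\]

Howe \cite{Ho74} proved his conjecture for $GL_n$, and Harish-Chandra \cite{HC99} proved it in characteristic $0$. In good characteristic, McNinch \cite{Mc04} obtained (5) when all nilpotent orbits over $\Fb$ are separable, and Witte \cite{Wi17} obtained (6) under the same hypothesis. Witte also classified the \emph{split} groups that satisfy (5) or (6). His conditions are those above, with $\kappa_F(G)$ replaced by the virtual number $\kappa_v(G)$ of components of the centre. More recently Lemaire \cite{Le22} constructed invariant measures on strata of $\cn_F$ for all $p$.

Witte left two questions open for general $G$. Is (6) equivalent to ``$p$ is good and $p\nmid\kappa_v(G)$''? Is (5) equivalent to the separability of all nilpotent orbits over $\Fb$? Our theorems give a positive answer to both for quasi-split groups, and a negative answer in general. For instance, let $p=2$ and let $D$ be the quaternion division algebra. Then $SL_3(D)$ satisfies (5) and (6), although $\kappa_v=6$ and the regular nilpotent orbit is inseparable. The equivalence in the second question is restored by (4), which involves only the orbits with a rational point. The implication $(6)\Rightarrow(7)$ confirms an expectation stated in the introduction of \cite{Wi17}.

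The positive results use the descent argument of Howe and Harish-Chandra. For the negative results we follow Witte in attaching Rao measures to invariant open subsets of a nilradical. He uses a Borel subgroup, whereas we need other parabolic subgroups and two new sources of open sets. The first is the derivation $d/d\pi$ of $F$, which turns certain invariant differential forms into invariant functions. The second is the infinite supply of separable extensions of $F$ of degree $p$.

The table gives some examples. Here $D$ is a central division algebra of degree $d$, and $h$ is a hermitian form of rank $n$ over a separable quadratic extension of $F$.
\[
\begin{array}{c||c|c}
G&\text{(6) fails iff}&\text{(5) fails iff}\\\hline
GL_m(D),\ U(h)&\text{never}&\text{never}\\
SL_m(D)&p\mid m&p\mid m\\
PGL_m(D)&\text{never}&p\mid md\\
SU(h),\text{ quasi-split}&p\mid n&p\mid n\\
SU(h),\text{ not quasi-split}&p\mid n\text{ and }p\neq2&p\mid n\text{ and }p\neq2\\
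PU(h)&\text{never}&p\mid n\\
\text{simple, not of type }A&p\text{ is bad}&p\text{ is bad}
\end{array}
\]

\section{Notations}
Let $\co$ be the ring of integers of $F$, let $\pi$ be a uniformizer, and let $F_s\subset\Fb$ be separable and algebraic closures. Let $S$ be a maximal $F$-split torus of $G$ and $T\supset S$ a maximal $F$-torus, with root system $R$ and root vectors $e_\alpha$. We fix a base $\Delta$ adapted to a minimal parabolic $F$-subgroup and number it as in Bourbaki.

The prime $p$ is \emph{bad} if $p=2$ and $R$ has a component not of type $A$, or $p=3$ and $R$ has an exceptional component, or $p=5$ and $R$ has a component $E_8$. Otherwise it is \emph{good}. The orbit of $X$ is \emph{separable} if $\dim\fz_\g(X)=\dim Z_G(X)$. Over an algebraically closed field the number of nilpotent orbits is always finite \cite{HS85}.

A cocharacter $\lambda$ defines a grading $\g=\bigoplus\g(i)$ and a parabolic subgroup $P(\lambda)$ with Lie algebra $\g(\geq0)$. We write parabolic subgroups as $Q=MU$, with Lie algebra $\fq=\fm\oplus\fu$. Let $G_{sc}$ be the simply connected cover of $G_{\rm der}$. The maps $G_{sc}\to G\to G^{ad}$ identify parabolic subgroups, their nilradicals, and root spaces. We have
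\[G^{ad}=\prod_i\Res_{F_i/F}G_i,\]
with $F_i/F$ finite separable and $G_i$ adjoint and absolutely simple.

\subsection{The index}\label{index}
A simple root is \emph{distinguished} if it is non-trivial on $S$. Parabolic $F$-subgroups arise by deleting from $\Delta$ a Galois stable set of distinguished roots. We use the following part of the classification of absolutely simple groups over $F$ (\cite[Table II]{Ti66}, \cite[\S4]{Ti79}).
\begin{itemize}\itemsep0pt
\item An inner form of type $A_{n-1}$ is isogenous to $SL_m(D)$, with $n=md$. The root $\alpha_i$ is distinguished if and only if $d\mid i$.
\item An outer form of type $A_{n-1}$ is isogenous to $SU(h)$. If it is not quasi-split, then $n$ is even and all simple roots but $\alpha_{n/2}$ are distinguished.
\item The other groups that are not quasi-split have type $B_n$, $C_n$, $D_n$, inner $E_6$, or $E_7$. In type $B_n$ ($n\geq2$) the root $\alpha_1$ is distinguished. In types $C_n$ ($n\geq3$) and $D_n$ ($n\geq4$) the root $\alpha_2$ is distinguished. If $\alpha_1$ is distinguished in type $D_n$, then so are $\alpha_2,\dots,\alpha_{n-2}$. The distinguished roots are $\alpha_2,\alpha_4$ in type $E_6$, and $\alpha_1,\alpha_3,\alpha_4,\alpha_6$ in type $E_7$.
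\end{itemize}

\subsection{$\kappa_F(G)$ and $\rho_v(G)$}\label{kappa}
As in \cite{Wi17}, $\kappa_v(G)$ is the order of the torsion subgroup of $X^*(T)/\Z R$, and $\rho_v(G)$ is the order of the torsion subgroup of $X_*(T)/\Z R^\vee$. The latter is the order of the finite group scheme $\ker(G_{sc}\to G)$.

\begin{dfn}
A component of $R$ is \emph{critical} if it has type $A_{n-1}$ with $p\mid n$, and the roots $\alpha_{jn/p}$, $1\leq j\leq p-1$, are distinguished. Let $\Delta_{cr}$ be the set of simple roots in critical components. We define $\kappa_F(G)$ to be the order of the torsion subgroup of $X^*(T)/\Z\Delta_{cr}$.
\end{dfn}

By \S\ref{index}, the component of $SL_m(D)$ is critical if and only if $p\mid m$. The component of $SU(h)$ is critical if and only if $p\mid n$ and either $p$ is odd or the group is quasi-split.

We have $p\nmid\kappa_F(G)$ if and only if $\Delta_{cr}$ is linearly independent in $X^*(T)/pX^*(T)$. Equivalently, over $F_s$ the Lie algebra $\g$ maps onto the sum of the critical summands of $\g^{ad}$. A linear relation modulo $p$ among simple roots involves only components whose Cartan matrix is singular modulo $p$. So if $G$ is quasi-split and $p$ is good, then $p\mid\kappa_F(G)$ if and only if $p\mid\kappa_v(G)$.

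\subsection{The cone $\cn_F$}\label{cone}
Let $\mathcal G$ be the parahoric group scheme of a special vertex in the apartment of $S$, and put $K=\mathcal G(\co)$ and $\Lambda=\mathrm{Lie}\,\mathcal G$. By Bruhat--Tits theory \cite{KP23}, $\mathcal G$ is smooth, $\Lambda$ is the sum of its intersections with the weight spaces of $S$, and
\[G(F)=K\,Z_G(S)(F)\,K=K\,Q(F)\]
for every parabolic $F$-subgroup $Q$. Parts (a)--(c) of the next lemma are standard; compare \cite[Lemma 12.2]{HC99} and \cite{AD02}.

\begin{lem}\label{lcone}
\begin{enumerate}\itemsep0pt
\item[(a)] $\cn_F$ is closed and stable under scalars.
\item[(b)] For compact $\omega$, the closure of $\Ad(G(F))\omega$ lies in $\pi^{-j}\Lambda+\cn_F$ for some $j\geq0$.
\item[(c)] $X\in\cn_F$ if and only if $0$ is in the closure of $\Ad(G(F))X$.
\item[(d)] If Howe's conjecture holds for $G$, then $\dim J(\cn_F)<\infty$.
\end{enumerate}
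\end{lem}
\begin{proof}
(a) We have $\cn_F=\Ad(K)\fu(F)$, with $\fu$ the nilradical of a minimal parabolic $F$-subgroup.

(b) Write $G(F)=KS(F)C$ with $C$ compact, and choose $j$ with $\Ad(C)\omega\subset\pi^{-j}\Lambda$. For $s\in S(F)$, the weight spaces on which $s$ has absolute value $>1$ span the nilradical of a parabolic $F$-subgroup. Hence $\Ad(s)\Lambda\subset\Lambda+\cn_F$. Finally, $\pi^{-j}\Lambda+\cn_F$ is closed and $K$-stable.

(c) An element of $\cn_F$ is contracted to $0$ by an $F$-cocharacter. Conversely, if $0$ is in the closure, then (b) and scaling give $X\in\pi^n\Lambda+\cn_F$ for all $n$. Now use (a).

(d) By (c) we have $J(\cn_F)\subset J(\Lambda)$, so $J_\Lambda(\cn_F)$ has finite dimension $r$. Dilation shows that $J_{\pi^n\Lambda}(\cn_F)$ has dimension $r$ for all $n$. The spaces $C_c(\g(F)/\pi^n\Lambda)$ increase to $C_c^\infty(\g(F))$, so $\dim J(\cn_F)\leq r$.
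\end{proof}

We shall also use Rao's construction (\cite{Ra72}, \cite[Proposition 4]{Ho74}). Let $\nu$ be a Radon measure on $\fu(F)$ with $\nu(\Ad(q)A)=|\det\Ad(q)|_\fu|\,\nu(A)$ for all $q\in Q(F)$ and all Borel sets $A$. Then
\begin{equation}\label{rao}
f\longmapsto\int_K\int_{\fu(F)}f(\Ad(k)Y)\,d\nu(Y)\,dk\tag{R}
\end{equation}
is a $G(F)$-invariant Radon measure on $\g(F)$. It belongs to $J(\cn_F)$.

\section{Wild parabolic subgroups}
In this section we isolate the obstruction to Howe's conjecture and give two ways of detecting it.

\subsection{Reduction to wild parabolic subgroups}
\begin{dfn}
A parabolic $F$-subgroup $Q$ is \emph{wild} if there are non-empty, open, $Q(F)$-stable subsets $\Omega_1,\Omega_2,\dots$ of $\fu(F)$ such that each point lies in only finitely many $\Omega_i$.
\end{dfn}

The following fact goes back to Richardson \cite{Ri74}. We recall why it holds for every $p$.

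\begin{lem}\label{rich}
For $X$ in a Zariski dense open subset of $\fu$, only finitely many conjugates of $Q$ have $X$ in their nilradical, and $\dim Z_G(X)=\dim M$.
\end{lem}
\begin{proof}
The variety $\mathcal Y$ of pairs $(Q',X)$, with $Q'$ conjugate to $Q$ and $X\in\fu'$, is irreducible of dimension $\dim G-\dim M$. Let $Q',Q''$ be two conjugates, with Levi factors $M',M''$ containing a common maximal torus. Both $M'\cap U''$ and $U'\cap M''$ have dimension $\frac12(\dim M-\dim(M'\cap M''))$. Therefore
\[\dim(Q'\cap Q'')-\dim(\fu'\cap\fu'')=\dim M.\]
By the Bruhat decomposition, $\dim\mathcal Y\times_\g\mathcal Y=\dim\mathcal Y$. So $\mathcal Y\to\g$ is generically finite onto its image. The image is a finite union of orbits, so it contains an open orbit, of dimension $\dim\mathcal Y$. The intersection of this orbit with $\fu$ is the required subset.
\end{proof}

\begin{pro}\label{wild}
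If $G$ has a wild parabolic subgroup, then $\cn_F$ contains infinitely many orbits, $\dim J(\cn_F)=\infty$, and Howe's conjecture fails.
\end{pro}
\begin{proof}
Let $\fu^\circ$ be the $Q$-stable set of all $X\in\fu$ that lie in the nilradicals of only finitely many conjugates of $Q$. By Lemma \ref{rich} we may replace $\Omega_i$ by the interior of $\Omega_i\cap\fu^\circ$. A $G(F)$-orbit that meets $\fu^\circ$ meets $\fu(F)$ in finitely many $Q(F)$-orbits. Hence each point of $\g(F)$ lies in only finitely many of the non-empty sets $A_i=\Ad(G(F))\Omega_i$. In particular there are infinitely many orbits.

Apply \eqref{rao} to the restriction of Haar measure to $\Omega_i$. This gives a non-zero measure $\mu_i\in J(\cn_F)$ concentrated on $A_i$. If $J(\cn_F)$ were finite dimensional, the decreasing sequence of spaces $\mathrm{span}\{\mu_i:i\geq n\}$ would stabilize at a non-zero space. Its elements would be concentrated on $\bigcap_n\bigcup_{i\geq n}A_i=\emptyset$, which is absurd. The last claim follows from Lemma \ref{lcone}(d).
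\end{proof}

\subsection{Basic forms}
\begin{dfn}
A \emph{basic form} for $Q$ is a non-zero rational $1$-form $\eta$ on $\fu$, defined over $\Fb$, which is $Q$-invariant and satisfies $\eta_X([\fq,X])=0$ wherever it is regular.
\end{dfn}

\begin{pro}\label{basic}
A parabolic $F$-subgroup that has a basic form is wild.
\end{pro}
\begin{proof}
Let $E/F$ be a finite separable extension that splits $G$. The derivation $\partial=d/d\pi$ of $F$ extends to a continuous derivation of $E$. Over $E$, the pair $(G,Q)$ comes from a split pair $(G_0,Q_0)$ over $\mathbb F_p$. Let $\partial$ act on $\fu(E)=\fu_0\otimes_{\mathbb F_p}E$ through the second factor.

The ring homomorphism $x\mapsto x+\varepsilon\,\partial x$ from $E$ to the dual numbers $E[\varepsilon]$ sends $q\in Q_0(E)$ to $q(1+\varepsilon\xi)$ for some $\xi\in\fq(E)$. Hence
\[\partial(\Ad(q)X)=\Ad(q)\bigl(\partial X+[\xi,X]\bigr).\]
It follows that $f(X)=\eta_X(\partial X)$ is $Q(F)$-invariant. This function is defined and continuous on the open subset of $\fu(F)$ where $\eta$ is regular, and it takes values in a finite extension of $F$.

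In coordinates $x_i$ with respect to an $F$-basis of $\fu(F)$ we have
\[f=A(x)+\sum_iB_i(x)\,\partial x_i,\]
where $A$ and the $B_i$ are rational functions and some $B_i$ is non-zero. Substitute $x_i=y_i^p+\pi z_i^p$, so that $\partial x_i=z_i^p$. The polynomials $y_i^p+\pi z_i^p$ and $z_i^p$ are algebraically independent, so $f$ becomes a non-constant rational function of $(y,z)$. Thus $f$ takes infinitely many values on $\fu(F)$. An infinite subset of a metric space meets each member of some infinite family of disjoint open sets. Take their preimages as the $\Omega_i$.
\end{proof}

\begin{lem}\label{dlog}
Let $\phi$ be a $Q$-semi-invariant rational function on $\fu$, where $T\subset Q$. If $d\phi\neq0$ and the weight of $\phi$ lies in $pX^*(T)$, then $d\phi/\phi$ is a basic form.
\end{lem}
\begin{proof}
The form is invariant, and its value on $[\xi,X]$ is $d\chi(\xi)$, where $\chi$ is the character of $\phi$. The weight $\chi/p$ is orthogonal to the coroots of $M$, so it extends to a character of $Q$. Hence $d\chi=0$.
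\end{proof}

\subsection{Traces}\label{traces}
Here $G$ is adjoint, absolutely simple and simply laced. Let $\alpha$ be a distinguished simple root fixed by the Galois action, and let $Q=MU$ be the corresponding maximal parabolic $F$-subgroup. Let $V$ be the quotient of $\fu$ spanned by the root spaces in which $\alpha$ has coefficient $1$. The group $U$ acts trivially on $V$. As an $M$-module $V$ is irreducible, and its weights are conjugate under the Weyl group of $M$.

The orbit $C=M\cdot e_\alpha$ is the cone of highest weight vectors, so it is defined over $F$. The stabilizer of the line through $e_\alpha$ is the parabolic subgroup of $M$ obtained by deleting the neighbours of $\alpha$ in the Dynkin diagram. Consequently $C(E)\neq\emptyset$ if these neighbours are distinguished over the separable extension $E$.

The next lemma is suggested by the parametrization of field extensions by orbits in prehomogeneous vector spaces \cite{WY92}.

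\begin{lem}\label{trace}
The group $Q$ is wild if the following two conditions hold.
\begin{enumerate}\itemsep0pt
\item[(i)] $\dim V=p\dim C$, and $V=[\fm,Y_1]+\dots+[\fm,Y_p]$ for some $Y_i\in C(\Fb)$.
\item[(ii)] $C(E)\neq\emptyset$ for infinitely many fields $E\subset F_s$ of degree $p$ over $F$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $E$ be as in (ii) and take $Y\in C(E)$. Consider the $F$-morphism
\[\Res_{E/F}M\to V,\qquad m\mapsto\Tr_{E/F}(mY).\]
Over $\Fb$ it becomes $(m_\sigma)\mapsto\sum_\sigma m_\sigma\sigma(Y)$, where $\sigma$ runs over the $F$-embeddings of $E$. By (i) it is submersive on a dense open subset. This subset has $F$-points, because $\Res_{E/F}M$ is connected reductive. So $\Tr_{E/F}C(E)$ has non-empty interior in $V(F)$.

The sum map $s:C^p\to V$ is generically finite by (i). Let $\Omega_E$ be the interior of the set of non-zero $X\in\Tr_{E/F}C(E)$ for which $s^{-1}(X)$ is finite. It is non-empty and $M(F)$-stable.

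Suppose $X=\Tr_{E/F}Y\in\Omega_E$ with $Y\in C(E)$. Then $Y\notin V(F)$, since otherwise $X=pY=0$. So $E$ is the field of definition of $Y$. The conjugates of $Y$ form a point of the finite set $s^{-1}(X)$, so $X$ lies in only finitely many $\Omega_E$. Now pull the sets $\Omega_E$ back to $\fu(F)$.
\end{proof}

\section{Howe's conjecture and $\kappa_F(G)$}
\begin{thm}\label{kap}
If $p\mid\kappa_F(G)$, then some parabolic $F$-subgroup of $G$ has a basic form. In particular Howe's conjecture fails.
\end{thm}
\begin{proof}
There is a relation $\sum_{\alpha\in\Delta_{cr}}a_\alpha\alpha\in pX^*(T)$ whose integer coefficients are not all divisible by $p$. Pairing with the coroots of a component $c$ of type $A_{n-1}$ gives $a_{\alpha_i}\equiv ia_{\alpha_1}$ modulo $p$. Put
\[\delta_c=\sum_{i=1}^{n-1}i\alpha_i=\eps_1+\dots+\eps_n-n\eps_n.\]
Then $\sum_ca_c\delta_c\in pX^*(T)$ for certain integers $a_c$ that are not all divisible by $p$.

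In each critical component put $k=n/p$ and delete the roots $\alpha_k,\alpha_{2k},\dots,\alpha_{(p-1)k}$. The deleted set is Galois stable and consists of distinguished roots, so it defines a parabolic $F$-subgroup $Q$.

The part of $\fu$ belonging to $c$ consists of strictly upper triangular block matrices with blocks of size $k\times k$. Let $\phi_{c,j}$ be the determinant of the block in position $(j,j+1)$. It is semi-invariant of weight $\sigma_j-\sigma_{j+1}$, where $\sigma_j=\eps_{(j-1)k+1}+\dots+\eps_{jk}$. So $\phi_c=\prod_{j=1}^{p-1}\phi_{c,j}^{\,j}$ has weight
\[\sigma_1+\dots+\sigma_p-p\sigma_p=\delta_c-p(\sigma_p-k\eps_n),\]
and $\sigma_p-k\eps_n\in\Z R$. Hence the weight of $\phi=\prod_c\phi_c^{a_c}$ lies in $pX^*(T)$.

The $\phi_{c,j}$ are distinct irreducible polynomials, and some $\phi_{c,1}$ has exponent prime to $p$. So $\phi$ is not a $p$-th power over $\Fb$, and $d\phi\neq0$. Apply Lemma \ref{dlog} and Propositions \ref{basic} and \ref{wild}.
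\end{proof}

\section{Howe's conjecture in bad characteristic}
Let $Q_1$ be a parabolic $F_1$-subgroup of the factor $G_1$, and let $Q$ be the preimage in $G$ of $\Res_{F_1/F}Q_1$ under the projection to $\Res_{F_1/F}G_1$. Then $\fu(F)=\fu_1(F_1)$, and $Q(F)$ acts through $Q_1(F_1)$. So $Q$ is wild if $Q_1$ is. A basic form for $Q_1$ also pulls back to one for $Q$, along the projection to one geometric factor. It therefore suffices to treat adjoint, absolutely simple groups.

\subsection{Quasi-split groups and types $B_n$, $C_n$}
\begin{pro}\label{badone}
Let $G$ be adjoint and absolutely simple, and let $p$ be bad. If $G$ is quasi-split or of type $B$ or $C$, then some parabolic $F$-subgroup has a basic form.
\end{pro}
\begin{proof}
\emph{The quasi-split case.} Let $B$ be a Borel $F$-subgroup with nilradical $\fn$. Work over $\Fb$ and put $X=\sum_{\alpha\in\Delta}e_\alpha$. We use two known facts.
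\begin{itemize}\itemsep0pt
\item The $B$-orbit of $X$ is open in $\fn$ (\cite[\S6.7]{Ja04}, \cite[\S3]{Wi17}).
\item For bad $p$, the space $[\fn,X]$ is strictly smaller than the span of the root vectors of height $\geq2$ (\cite[Theorem 2.6]{Sp66}, \cite[\S5.2]{Wi17}).
\end{itemize}
The second fact gives $[\fb,X]\neq\fn$. Since $G$ is adjoint, the scheme-theoretic stabilizer $Z$ of $X$ in $B$ maps trivially to $T$. So $Z$ is a unipotent group scheme, and it fixes a non-zero linear form on $\fn/[\fb,X]$. This cotangent vector at $X$ extends to a $B$-invariant $1$-form on the open orbit $B/Z$, and that form is basic.

\emph{Type $B_n$, $n\geq2$, $p=2$.} Delete $\alpha_1$. Then $\fu$ is the standard quadratic module of $SO_{2n-1}$. Its quadratic form $x_0^2+\sum_{i=1}^{n-1}x_ix_{-i}$ has non-zero differential and is semi-invariant of weight $2\eps_1$. Since $\eps_1$ is a root, Lemma \ref{dlog} applies.

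\emph{Type $C_n$, $n\geq3$, $p=2$.} Delete $\alpha_2$. If two short roots add up to a long root, their structure constant is $\pm2=0$. So the short root spaces in $\fu$ span a $Q$-submodule. The quotient has coordinates $y_1,y_2$, belonging to the roots $2\eps_1$ and $2\eps_2$.

The difference $2(\eps_1-\eps_2)$ of these weights is not a root, and it lies in $2X^*(T)$. Hence $\fq$ acts on the quotient by scalars. The form $y_1dy_2-y_2dy_1$ therefore vanishes on $[\fq,X]$. It is semi-invariant of weight $2(\eps_1+\eps_2)$.

The roots in which $\alpha_2$ has coefficient $1$ give a quotient $W\oplus W$ of $\fu$, where $W$ is the standard module of $Sp_{2n-4}$. The symplectic pairing $\delta$ of the two components is a non-zero semi-invariant of weight $\eps_1+\eps_2$. Thus $\delta^{-2}(y_1dy_2-y_2dy_1)$ is a basic form.
\end{proof}

\subsection{Types $D_n$, $E_6$, $E_7$}
\begin{pro}\label{badtwo}
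Let $G$ be adjoint, absolutely simple, not quasi-split, and of type $D_n$ ($n\geq4$), $E_6$ or $E_7$. If $p$ is bad, then $G$ has a wild parabolic subgroup.
\end{pro}
\begin{proof}
We verify the conditions of Lemma \ref{trace}. By Artin--Schreier theory, $F$ has infinitely many separable extensions of degree $p$. Every central simple algebra of degree $p$ over a local field is split by every extension of degree $p$.

\emph{The case $p=2$.} Let $\theta$ be the highest root and $\alpha$ the simple root not orthogonal to it. So $\alpha=\alpha_2$ in types $D_n$ and $E_6$, and $\alpha=\alpha_1$ in type $E_7$. This root is distinguished and Galois fixed. The roots of $V$ are the $\gamma$ with $\langle\gamma,\theta^\vee\rangle=1$.

For a root $\beta$ of $V$, the space $[\fm,e_\beta]$ is spanned by the $e_\gamma\in V$ with $\langle\gamma,\beta^\vee\rangle>0$. Its dimension is $\dim C$, because the root group of a root $\zeta$ of $M$ fixes $e_\beta$ unless $\zeta+\beta$ is a root. Take $\beta_1=\alpha$ and $\beta_2=\theta-\alpha$. For every root $\gamma$ of $V$,
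\[\langle\gamma,\beta_1^\vee\rangle+\langle\gamma,\beta_2^\vee\rangle=1,\]
so exactly one of the two terms is positive. Thus $V=[\fm,e_{\beta_1}]\oplus[\fm,e_{\beta_2}]$, which gives (i).

For (ii), note that in types $E_6$ and $E_7$ the neighbour of $\alpha$ is distinguished over $F$. In type $D_n$ with $n\geq5$, the factor of $M$ belonging to $\alpha_1$ has type $A_1$ and splits over every quadratic extension $E$. So $\alpha_1$ is distinguished over $E$, and by \S\ref{index} so is $\alpha_3$. In type $D_4$, the group $M_{\rm der}$ is isogenous to a product of Weil restrictions of groups of type $A_1$ from finitely many fields $F'$. For all but finitely many quadratic $E$, every $E\otimes_FF'$ is a field, and then $M$ is quasi-split over $E$.

\emph{The case $p=3$.} Take $\alpha=\alpha_4$ in type $E_6$ and $\alpha=\alpha_3$ in type $E_7$. Over $\Fb$ we have $V=\Fb^2\otimes W$, with $W=\Fb^3\otimes\Fb^3$ or $W=\bigwedge^2\Fb^6$ respectively. The cone $C$ consists of the non-zero vectors $x\otimes w$ with $w$ decomposable. So $(\dim C,\dim V)$ is $(6,18)$ or $(10,30)$.

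Choose bases $u_1,u_2,u_3$ and $v_1,v_2,v_3$ of the two copies of $\Fb^3$, or a basis $u_1,v_1,\dots,u_3,v_3$ of $\Fb^6$. Put
\[
\begin{array}{lll}
w_i=u_i\otimes v_i,&W_{ij}=\langle u_i\otimes v_j,\,u_j\otimes v_i\rangle&\text{in type }E_6,\\
w_i=u_i\wedge v_i,&W_{ij}=\langle u_i,v_i\rangle\wedge\langle u_j,v_j\rangle&\text{in type }E_7.
\end{array}
\]
Then $W=\langle w_1,w_2,w_3\rangle\oplus W_{12}\oplus W_{13}\oplus W_{23}$. For pairwise independent $x_1,x_2,x_3\in\Fb^2$ and $\{i,j,k\}=\{1,2,3\}$ we have
\[[\fm,x_i\otimes w_i]=\Fb^2\otimes w_i\ \oplus\ x_i\otimes(W_{ij}\oplus W_{ik}).\]
These three spaces span $V$, which gives (i).

In type $E_7$ the neighbours $\alpha_1,\alpha_4$ of $\alpha$ are distinguished over $F$. In type $E_6$ the anisotropic kernel consists of two inner forms of type $A_2$, so $G$ splits over every cubic extension. This gives (ii).
\end{proof}

\begin{thm}\label{bad}
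If $p$ is bad for a connected reductive $F$-group $G$, then $G$ has a wild parabolic subgroup. In particular Howe's conjecture fails.
\end{thm}
\begin{proof}
The prime $p$ is bad for some $G_i$. By \S\ref{index}, this group is covered by Proposition \ref{badone} or Proposition \ref{badtwo}. Apply Propositions \ref{basic} and \ref{wild}.
\end{proof}

\section{Howe's conjecture in good characteristic}
\subsection{A criterion}
The following condition makes sense for every $p$.
\begin{itemize}
\item[(H)] Every $X\in\cn_F$ lies in the nilradical $\fu$ of a parabolic $F$-subgroup such that $\fu\subset[\g,X]$.
\end{itemize}
The argument below is that of Howe \cite{Ho74} and Harish-Chandra \cite{HC99}, arranged so as to avoid the exponential map. Witte \cite{Wi17} already replaced $\cn$ by $\cn_F$ in it to treat split groups such as $PGL_n$.

\begin{pro}\label{crit}
Condition {\rm(H)} implies Howe's conjecture for $G$.
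\end{pro}
\begin{proof}
Every lattice contains some $\pi^l\Lambda$, so after a dilation we may assume $L=\Lambda$. Let $\Sigma=\cn_F\cap(\Lambda\setminus\pi\Lambda)$, a compact set.

Fix $X_0\in\Sigma$ and $\fu$ as in (H). By the Iwasawa decomposition, $\fu=\g(\geq1)$ for a $K$-conjugate $\lambda$ of a cocharacter of $S$. In particular $\Lambda$ is graded. Put $a=\Ad\lambda(\pi)$ and $\Lambda_+=\Lambda\cap\fu$, and let $c$ be the largest absolute value of a weight of $\lambda$ on $\g$. Then
\[aX_0\in\pi\Lambda,\qquad a\Lambda\subset\pi^{-c}\Lambda,\qquad a^{-1}\Lambda\subset\Lambda+\pi^{-c}\Lambda_+.\]
Choose $b\geq0$ with $\pi^b\Lambda_+\subset[\Lambda,X_0]$, and put $e=b+c$.

Let $n>2e$ and $X\in\pi^{-n}(X_0+\pi^{e+1}\Lambda)$. Put $r=n-e$ and
\[\Lambda'=\Lambda+[\pi^r\Lambda,X]=\Lambda+\pi^{-e}[\Lambda,X_0].\]
Then $a^{-1}\Lambda\subset\Lambda'\subset\pi^{-e}\Lambda$. Since $\mathcal G$ is smooth, for each $Y\in\pi^r\Lambda$ there is a $k\in K$ with $\Ad(k)\equiv1+\ad Y$ modulo $\pi^{2r}\mathrm{End}(\Lambda)$. As $2r>n$, this $k$ maps $X+\Lambda$ to $X+[Y,X]+\Lambda$. So all cosets of $\Lambda$ in $X+\Lambda'$ are conjugate, and every invariant distribution $\Theta$ satisfies
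\[[\Lambda':\Lambda]\,\Theta(1_{X+\Lambda})=\Theta(1_{X+\Lambda'})=\Theta(1_{aX+a\Lambda'}).\tag{$*$}\]
The set $aX+a\Lambda'$ is a union of cosets of $\Lambda$. It is contained in
\[\pi^{-n}(\pi\Lambda+\pi^{e+1-c}\Lambda)+\pi^{-e-c}\Lambda\subset\pi^{1-n}\Lambda.\]

Cover $\Sigma$ by finitely many of the balls $X_0+\pi^{e+1}\Lambda$. Take $j$ as in Lemma \ref{lcone}(b), and let $n_0$ exceed $j+2e+1$ for each of these balls. Let $\Theta\in J(\omega)$, let $n>n_0$, and let $X\in\pi^{-n}\Lambda\setminus\pi^{1-n}\Lambda$. If $X+\Lambda$ meets the support of $\Theta$, then $\pi^nX\in\Sigma+\pi^{n-j}\Lambda$. So $\pi^nX$ lies in one of the balls, and $(*)$ applies. By induction on $n$, the restriction of $\Theta$ to $C_c(\g(F)/\Lambda)$ is determined by its values on the finitely many cosets in $\pi^{-n_0}\Lambda$.
\end{proof}

\subsection{Associated cocharacters}\label{assoc}
Assume that $p$ is good. If $G_i$ has type $A$, let $\tilde G_i$ be the corresponding group $GL_m(D)$ or $U(h)$ over $F_i$. Otherwise let $\tilde G_i$ be the simply connected cover of $G_i$. The group $\tilde G=\prod\Res_{F_i/F}\tilde G_i$ has derived group $G_{sc}$. It satisfies the standard hypotheses of \cite[\S2.9]{Ja04}, so all its nilpotent orbits are separable.

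By \cite[Theorem 26]{Mc04}, every nilpotent $X\in\tilde\g(F)$ has an associated cocharacter $\lambda$ defined over $F$. It takes values in $G_{sc}$, and $X\in\tilde\g(2)$. By \cite[Lemma 5.7, Proposition 5.8]{Ja04},
\begin{equation}\label{lef}
\ad X:\tilde\g(k)\to\tilde\g(k+2)\ \text{ is surjective for $k\geq-1$ and injective for $k\leq-1$.}\tag{L}
\end{equation}
In $GL_n$, the weights of $\lambda$ on a Jordan block of size $r$ are $r-1,r-3,\dots,1-r$. We write $X_c$ for the part of $X$, over $F_s$, that belongs to a component $c$ of $R$.

\begin{lem}\label{jordan}
Let $c$ have type $A_{n-1}$ and let $X\in\tilde\g(F)$ be nilpotent. If $p$ divides the size of every Jordan block of $X_c$, then $c$ is critical.
\end{lem}
\begin{proof}
Clearly $p\mid n$. For $GL_m(D)$, the Jordan type is a partition of $m$ with each part repeated $d$ times. So $p\mid m$, and $c$ is critical. For $U(h)$ and odd $p$ there is nothing more to prove. For $U(h)$ and $p=2$, all weights of $\lambda$ on the standard module are odd. The parabolic $F$-subgroup $P(\lambda)$ then stabilizes a subspace of dimension $n/2$, so $\alpha_{n/2}$ is distinguished.
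\end{proof}

\begin{pro}\label{good}
Suppose that $p$ is good and $p\nmid\kappa_F(G)$. For every $X\in\cn_F$ there is an $F$-cocharacter $\lambda$ of $G$ with $X\in\g(2)$ and $[\g(k),X]=\g(k+2)$ for all $k\geq-1$.
\end{pro}
\begin{proof}
Since $X$ lies in the nilradical of a parabolic $F$-subgroup, it lifts to a nilpotent element of $\g_{sc}(F)\subset\tilde\g(F)$. Take $\lambda$ associated to this lift. The Lie algebras $\g_{sc}$, $\tilde\g$, $\g$ and $\g^{ad}$ are identified in all non-zero degrees. So \eqref{lef} proves the claim for $k\neq0$. It also gives $[\g^{ad}(0),X]=\g(2)$.

For $k=0$ we work over $F_s$ and write $\g(2)=\bigoplus_c\g_c(2)$. We claim that
\[[\g_{sc,c}(0),X_c]=\g_c(2)\qquad\text{if $c$ is not critical.}\]
If $c$ is not of type $A$, this is \eqref{lef}. If $c$ has type $A_{n-1}$, then by Lemma \ref{jordan} some Jordan block of $X_c$ has size prime to $p$. The projection onto this block commutes with $X_c$ and has non-zero trace. The same holds for its component $Z$ of degree $0$. Thus $\mathfrak{gl}_n(0)=\mathfrak{sl}_n(0)\oplus F_sZ$, and the claim again follows from \eqref{lef}.

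So $[\g(0),X]$ contains $\g_c(2)$ for every non-critical $c$. By \S\ref{kappa}, $\g$ maps onto the sum of the critical summands of $\g^{ad}$, and this remains true in degree $0$. Hence $[\g(0),X]$ also projects onto the sum of the $\g_c(2)$ with $c$ critical.
\end{proof}

\subsection{The classification for Howe's conjecture}
\begin{thm}\label{mainA}
For a connected reductive $F$-group $G$ the following are equivalent.
\begin{enumerate}\itemsep0pt
\item[(a)] $p$ is good and $p\nmid\kappa_F(G)$.
\item[(b)] Condition {\rm(H)} holds.
\item[(c)] Howe's conjecture holds for $G$.
\item[(d)] $J(\cn_F)$ is finite dimensional.
\item[(e)] $G(F)$ has finitely many orbits in $\cn_F$.
\end{enumerate}
If they hold, then the orbital integrals of the orbits in $\cn_F$ converge and form a basis of $J(\cn_F)$.
\end{thm}
\begin{proof}
Proposition \ref{good} gives (a)$\Rightarrow$(b), with $\fu=\g(\geq1)$. Proposition \ref{crit} gives (b)$\Rightarrow$(c), and Lemma \ref{lcone}(d) gives (c)$\Rightarrow$(d). If (a) fails, then $G$ has a wild parabolic subgroup by Theorem \ref{kap} or Theorem \ref{bad}. Then (d) and (e) fail by Proposition \ref{wild}. It remains to deduce (e) and the last assertion from (a).

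Take $X$ and $\lambda$ as in Proposition \ref{good}, and put $P=P(\lambda)$. Since $[\fp,X]=\g(\geq2)$, the orbit $\Omega=\Ad(P(F))X$ is open in $\g(\geq2)(F)$. Following Rao \cite{Ra72}, let $Y_2$ be the component of degree $2$ of $Y\in\Omega$, and put
\[\varphi(Y)=\bigl|\det\bigl(\ad Y_2:\g(-1)\to\g(1)\bigr)\bigr|^{1/2}\]
with respect to fixed bases. Then $\varphi(X)\neq0$. An element $q\in P(F)$ multiplies $\varphi$ by the absolute value of its determinant on $\g(\geq1)/\g(\geq2)$. So \eqref{rao} applies to the measure $\varphi(Y)\,dY$ on $\Omega$. It yields a non-zero invariant Radon measure on $\g(F)$ concentrated on the orbit of $X$.

Measures concentrated on distinct orbits are linearly independent, and we already know that (d) holds. This proves (e). By Baire's theorem, every non-empty closed invariant subset of $\cn_F$ now contains a relatively open orbit. Such an orbit carries at most one invariant distribution up to scalars. By induction, $\dim J(\cn_F)$ is at most the number of orbits, so our measures form a basis.
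\end{proof}

\section{On the number of nilpotent orbits}
We now pass from $\cn_F$ to $\cn$.

\begin{lem}\label{rho}
Let $p$ be good. Then $\cn=\cn_F$ if and only if $p\nmid\rho_v(G)$.
\end{lem}
\begin{proof}
Let $\fk=\ker(\g_{sc}\to\g)$. It is the Lie algebra of a central group scheme of multiplicative type of order $\rho_v(G)$. So $\fk=0$ if and only if $p\nmid\rho_v(G)$.

Suppose $\fk=0$. Every $X\in\cn$ lifts to a nilpotent element of $\g_{sc}(\Fb)$, and the lift is $F$-rational because $\g_{sc}\to\g$ is injective. By \S\ref{assoc} it has an associated cocharacter over $F$. Hence $X\in\cn_F$.

Suppose $0\neq z\in\fk(F)$, and let $z_i$ be the component of $z$ in the $i$-th factor. Since $p$ is good, $z_i$ can be non-zero only if $G_i$ has type $A_{n-1}$ with $p\mid n$, and then $z_i$ is a scalar. For each such $i$ we construct an operator $W_i$ with $W_i^p=\pi$, lying in $M_m(D)$ in the inner case and self-adjoint for $h$ in the outer case. Put $F_i'=F_i(\pi^{1/p})$. This field has degree $p$ over $F_i$, and it equals $F_i^{1/p}$.

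In the inner case, $F'_i$ embeds in $M_m(D)$, because over a local field every extension of degree dividing $n$ embeds in every central simple algebra of degree $n$.

In the outer case let $h$ be hermitian for $E_i/F_i$. Choose a non-zero $F_i$-linear map $s:F_i'\to F_i$ and extend it $E_i$-linearly to $E_iF_i'$. Let $h'$ be a diagonal hermitian form of rank $n/p$ for $E_iF'_i/F_i'$. Then $s\circ h'$ has rank $n$, and multiplication by $\pi^{1/p}$ is self-adjoint for it. Multiplying one entry of $h'$ by $a\in F_i'^\times$ multiplies the discriminant of $s\circ h'$ by the norm $a^p$, which runs through $F_i^\times$. Hermitian forms over a local field are classified by rank and discriminant, so $h\cong s\circ h'$ for some $h'$.

Let $Y\in\tilde\g(F)$ have components $z_iW_i$ where $z_i\neq0$, and $0$ elsewhere. Then $Y-\pi^{1/p}z$ is nilpotent. Hence $Y\in\g_{sc}(F)$, and the image $X$ of $Y$ in $\g(F)$ is nilpotent. If $X$ were in $\cn_F$, it would lift to a nilpotent $Y'\in\g_{sc}(F)$. Then $Y-Y'\in\fk(F)$ would be the semisimple part of $Y$. But the semisimple part is $\pi^{1/p}z$, which is not $F$-rational.
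\end{proof}

The next lemma holds for all $p$. It is close to the rationality results of \cite{Mc04}.

\begin{lem}\label{kempf}
If $X\in\cn$ has a separable orbit, then there is a parabolic $F$-subgroup $P$ whose nilradical contains $X$ and such that $\fz_\g(X)\subset\fp$.
\end{lem}
\begin{proof}
We may assume $X\neq0$. Fix a length function on cocharacters that is invariant under conjugation and under the Galois group. Kempf \cite{Ke78} attaches to every non-zero nilpotent $Y\in\g(\Fb)$ its optimal parabolic subgroup $P_Y$. The nilradical of $P_Y$ contains $Y$. The assignment commutes with conjugation, and with the field automorphisms that preserve the length function. In particular $Z_G(X)(\Fb)\subset P_X$, and separability gives $\fz_\g(X)\subset\fp_X$.

Over $F_s$ the group $G$ comes from a group over $\overline{\mathbb F}_p$. As the nilpotent orbits are finite in number, $X$ is conjugate to an element $X'$ defined over $\overline{\mathbb F}_p$. The orbit map is smooth, so the conjugating element can be taken in $G(F_s)$. The group $P_{X'}$ is fixed by $\mathrm{Aut}(\Fb/\overline{\mathbb F}_p)$, so it is defined over $\overline{\mathbb F}_p$. Therefore $P_X$ is defined over $F_s$. Being Galois stable, it is defined over $F$.
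\end{proof}

\begin{thm}\label{mainB}
For a connected reductive $F$-group $G$ the following are equivalent.
\begin{enumerate}\itemsep0pt
\item[(a)] $p$ is good and $p\nmid\kappa_F(G)\rho_v(G)$.
\item[(b)] $G(F)$ has finitely many orbits in $\cn$.
\item[(c)] Every element of $\cn$ has a separable orbit.
\end{enumerate}
\end{thm}
\begin{proof}
(a)$\Leftrightarrow$(b). Let $X\in\cn\setminus\cn_F$. By Lemma \ref{lcone}(c) its orbit has positive distance from $0$, so the elements $\pi^nX$ lie in distinct orbits. Thus (b) holds if and only if $\cn=\cn_F$ and $\cn_F$ has finitely many orbits. Apply Theorem \ref{mainA} and Lemma \ref{rho}.

(a)$\Rightarrow$(c). Let $X\in\cn=\cn_F$, take $\lambda$ as in the proof of Proposition \ref{good}, and put $P=P(\lambda)$. Since $\g_{sc}\to\g$ is injective, \eqref{lef} shows that $\ad X$ is injective on $\g(k)$ for all $k<0$. Hence
\[\dim\fz_\g(X)=\dim\fp-\dim\g(\geq2)\leq\dim Z_P(X)\leq\dim Z_G(X).\]
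The opposite inequality always holds.

(c)$\Rightarrow$(a). Suppose that a parabolic $F$-subgroup $Q$ has a basic form. For generic $X\in\fu(F)$ we then have $[\fq,X]\neq\fu$, so by Lemma \ref{rich}
\[\dim\fz_\g(X)\geq\dim\fz_\fq(X)>\dim M=\dim Z_G(X).\]
This contradicts (c). By Theorem \ref{kap} we get $p\nmid\kappa_F(G)$. By Proposition \ref{badone} and \S\ref{index}, $p$ is good for every $G_i$ that is not simply laced.

Now let $G_i$ be simply laced and put $H=\Res_{F_i/F}G_i$. We show that $H$ satisfies (H). Let $X\in\fh(F)$ lie in the nilradical of a parabolic $F$-subgroup of $H$. Let $X_{sc}\in\fh_{sc}(F)$ be its nilpotent lift, and apply Lemma \ref{kempf} to the image of $X_{sc}$ in $\g(F)$. We obtain a parabolic $F$-subgroup $P$ of $G$. Let $\fp_{sc}\subset\fh_{sc}$ be the corresponding parabolic subalgebra and $\fu\subset\fh$ the corresponding nilradical. Then $X\in\fu$.

For a simply laced root system, the normalized Killing form gives a perfect invariant pairing between $\fh_{sc}$ and $\fh$ over $F_s$, in every characteristic. Under this pairing $\fp_{sc}^\perp=\fu$ and $[\fh,X]^\perp=\fz_{\fh_{sc}}(X_{sc})$. The latter space maps into $\fp$ by the choice of $P$, so it lies in $\fp_{sc}$. Hence $\fu\subset[\fh,X]$. By Theorem \ref{mainA}, $p$ is good for $H$.

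So $p$ is good for $G$. Finally $\cn=\cn_F$ by Lemma \ref{kempf}, and $p\nmid\rho_v(G)$ by Lemma \ref{rho}.
\end{proof}

\end{document}
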